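# A short proof of Jech's characterization of measure algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Jech's algebraic characterization of the Boolean σ-algebras that carry a strictly positive countably additive probability measure. Earlier proofs rest on the Kalton–Roberts theorem, or on the concentrator graphs used to prove it. We replace these by a symmetry argument on a regular tree. The only substantial result we quote is the Hahn–Banach theorem. The proof also shows that the hypothesis of weak distributivity in Jech's main theorem can be deleted.

## 1. Introduction

### Definitions

As in [5], a Boolean algebra $B$ is an algebra of subsets of a nonempty set $X$, with $\mathbf 0=\emptyset$, $\mathbf 1=X$ and $B^+=B\setminus\{\mathbf 0\}$. It is a *Boolean σ-algebra* if every countable subset has a supremum $\bigvee$ in $(B,\subseteq)$. This supremum need not be the union. Such an algebra is a *measure algebra* if it carries a countably additive probability $m$ that is *strictly positive*, meaning $m(a)>0$ for all $a\in B^+$.

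An *antichain* is a set of pairwise disjoint elements of $B^+$, and a *partition* is a maximal antichain. $B$ is *weakly distributive* if for all partitions $W_1,W_2,\dots$ there is a partition each of whose members meets only finitely many members of each $W_n$.

We write $a_n\to\mathbf 0$ if $\bigwedge_N\bigvee_{n\ge N}a_n=\mathbf 0$. We use two elementary rules freely: $a\cap\bigvee_n b_n=\bigvee_n(a\cap b_n)$, and if $b_n\to\mathbf 0$ and $c_n\to\mathbf 0$ then $b_n\cup c_n\to\mathbf 0$.

### Known results

Consider the following conditions on sets $C_1,C_2,\ldots\subseteq B^+$.

- **(i)** For each $n$ there is an integer $K_n\ge1$ such that every antichain in $C_n$ has at most $K_n$ elements.
- **(ii)** If $a_n\in B\setminus C_n$ for every $n$, then $a_n\to\mathbf 0$.

The problem of characterizing measure algebras algebraically goes back to von Neumann. Jech gave the following answer.

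**Theorem** (Jech [5, Theorem 1.2]). *A Boolean σ-algebra $B$ is a measure algebra if and only if it is weakly distributive and $B^+=\bigcup_nC_n$ for some sets $C_n$ satisfying (i) and (ii).*

The original proof obtains a continuous submeasure from the theorem of Balcar, Jech and Pazák [1]. It then applies the Kalton–Roberts theorem [8] on uniformly exhaustive submeasures.

The simplest complete proof I know of is in Jech's later notes [6]; see also [7]. It avoids submeasures and has four stages.

1. Pass through uniform weak distributivity to replace $(C_n)$ by a "graded" sequence.
2. Prove that suitable concentrator graphs exist, by estimating a sum of binomial coefficients.
3. Use these graphs and Hall's marriage theorem, as Kalton and Roberts did, to bound Kelley's intersection number of $C_n$ below by $1/(30K_{n+2}^2)$.
4. Use Kelley's Hahn–Banach argument [9] and the Pinsker–Kelley theorem to obtain a measure.

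Concentrators and matchings also underlie the textbook treatment of the Kalton–Roberts theorem [2, §392] and recent work on its companion for nearly additive set functions [4].

### What is new

**Theorem 1.** *A Boolean σ-algebra $B$ is a measure algebra if and only if there are sets $C_n\subseteq B^+$ satisfying (i) and (ii).*

Condition (ii), applied to constant sequences, already gives $B^+=\bigcup_nC_n$. So Theorem 1 is Jech's theorem with weak distributivity deleted. I have not found this strengthening in the literature.

The main contribution is the proof, given in full in Sections 2 and 3. Stage 1 disappears, since we use the sets $C_n$ exactly as given. Stages 2 and 3 are replaced by Lemma 2, which needs no concentrators or matching theorem. Its only estimate is that $\theta^\ell\to0$ for $0\le\theta<1$. Section 4 deduces the other four characterizations stated in [5, §1].

Several ideas are borrowed. Splitting sets into pieces and regrouping the pieces into disjoint families is the strategy of Kalton and Roberts [8]. The count in Lemma 2 is a simple instance of the mass-transport idea for percolation on trees [3]. Assigning the edges of a subcritical random graph injectively to their endpoints is familiar from cuckoo hashing [10]. Lemma 3 is Kelley's separation argument [9], and formula (3) is the classical countably additive part of a finitely additive measure [11].

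## 2. From bounded antichains to a finitely additive measure

In this section $B$ is any Boolean algebra, $K\ge1$ is an integer, and $C\subseteq B^+$ is a set in which every antichain has at most $K$ elements. Put
$$
C^*=\{a\in B:\ \text{whenever } a=b\cup c \text{ with } b,c\in B,\ \text{at least one of } b,c \text{ is in } C\}.
$$

**Lemma 2.** *Let $A$ be a random element of $C^*$ taking finitely many values. Then $\Pr(x\in A)\ge 1/(2K)$ for some $x\in X$.*

*Proof.* Restrict $C$ to the finite subalgebra generated by the values of $A$, and regard the atoms of this subalgebra as points. We may thus assume that $X$ is finite and that $B$ consists of all its subsets. Suppose that $\Pr(x\in A)<1/(2K)$ for every $x$.

Let $T$ be the infinite tree in which every vertex has $2K+1$ neighbours. Label its edges $e$ with independent copies $A_e$ of $A$. Call a simple path in $T$ an *$x$-path* if $x\in A_e$ for all its edges $e$; paths of length $0$ are allowed. For adjacent vertices $u,v$, let
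$$
h_{uv}(x)=\text{the supremum of the lengths of the $x$-paths that start at $u$ and avoid $v$.}
$$
Exactly $(2K)^\ell$ simple paths of length $\ell$ start at $u$ and avoid $v$. Therefore
$$
\Pr\bigl(h_{uv}(x)\ge\ell\bigr)\le\bigl(2K\Pr(x\in A)\bigr)^\ell\longrightarrow0\qquad(\ell\to\infty).
$$
So, almost surely, all of the countably many numbers $h_{uv}(x)$ are finite.

For adjacent $u,v$, joined by the edge $e$, define
$$
b_{uv}=\{x\in A_e:\ h_{uv}(x)\le h_{vu}(x)\}.
$$
Then $b_{uv}\cup b_{vu}=A_e\in C^*$, so at least one of $b_{uv},b_{vu}$ is in $C$. These two random sets have the same distribution, because some automorphism of $T$ exchanges $u$ and $v$. Hence
$$
\Pr(b_{uv}\in C)\ge\tfrac12. \tag{1}
$$

Now fix $u$. We claim that almost surely the $2K+1$ sets $b_{uv}$, with $v$ adjacent to $u$, are pairwise disjoint. Suppose that $x\in b_{uv}\cap b_{uw}$ with $v\ne w$. Prefixing the edge $uw$ to an $x$-path from $w$ that avoids $u$ gives a longer $x$-path from $u$ that avoids $v$. Thus $h_{wu}(x)<h_{uv}(x)$, and likewise $h_{vu}(x)<h_{uw}(x)$. This gives
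$$
h_{uv}(x)\le h_{vu}(x)<h_{uw}(x)\le h_{wu}(x)<h_{uv}(x),
$$
which is impossible. The claim follows.

So almost surely at most $K$ of these $2K+1$ sets are in $C$. By (1), the expected number that are in $C$ is at least $K+\frac12$. This is a contradiction. ∎

**Lemma 3.** *There is a finitely additive probability $\mu$ on $B$ such that $\mu(a)\ge1/(2K)$ for all $a\in C^*$.*

*Proof.* If $C^*$ is empty, take a point mass. Otherwise work in the real Banach space $\ell^\infty(X)$. Let $G$ be the convex hull of the indicators $1_a$ with $a\in C^*$, and let
$$U=\{f:\sup f<1/(2K)\}.$$
Each member of $G$ has the form $x\mapsto\Pr(x\in A)$ with $A$ as in Lemma 2. So $G$ is disjoint from the open convex set $U$. By the Hahn–Banach separation theorem, there is a linear functional $L$ with $L(f)<L(g)$ for all $f\in U$ and $g\in G$.

If $f\ge0$, then $-tf\in U$ for all $t>0$, which forces $L(f)\ge0$. Thus $L$ is positive and nonzero, and we may scale it so that $L(1_X)=1$. Every constant less than $1/(2K)$ lies in $U$, so $L\ge1/(2K)$ on $G$. Put $\mu(a)=L(1_a)$. ∎

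## 3. Proof of Theorem 1

**Necessity.** Let $m$ be a strictly positive countably additive probability on $B$. If $m(a_n)\le2^{-n}$ for all $n$, then $m(\bigvee_{n\ge N}a_n)\le2^{1-N}$ for all $N$, so $a_n\to\mathbf 0$. Hence the sets $C_n=\{a:m(a)\ge2^{-n}\}$ satisfy (ii). They satisfy (i) with $K_n=2^n$.

**Sufficiency.** Assume (i) and (ii). By Lemma 3 there are finitely additive probabilities $\mu_n$ with $\mu_n\ge1/(2K_n)$ on $C_n^*$. Put $\mu=\sum_{n\ge1}2^{-n}\mu_n$ and $\varepsilon_n=2^{-n}/(2K_n)$. Then $\mu$ is a finitely additive probability, and
$$
\mu(a)\ge\varepsilon_n\qquad\text{for all }a\in C_n^*. \tag{2}
$$

Call a sequence $(a_i)$ in $B$ a *cover* of $a$ if $a\subseteq\bigvee_ia_i$, and call $\sum_i\mu(a_i)$ its *weight*. Define
$$
m(a)=\inf\Bigl\{\sum_i\mu(a_i):\ (a_i)\text{ is a cover of }a\Bigr\}. \tag{3}
$$

*The function $m$ is countably additive.* Clearly $0\le m\le\mu$. As with any outer measure, $m$ is monotone and countably subadditive. If $a,b$ are disjoint and $(c_i)$ covers $a\cup b$, then $(c_i\cap a)$ covers $a$ and $(c_i\cap b)$ covers $b$. The weights of these two covers add up to at most the weight of $(c_i)$. Hence $m(a)+m(b)\le m(a\cup b)$. For pairwise disjoint $a_i$ we therefore have
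$$
\sum_{i\le N}m(a_i)\le m\Bigl(\bigvee_ia_i\Bigr)\le\sum_im(a_i)
$$
for every $N$, which gives countable additivity.

*The function $m$ is strictly positive.* Suppose that $m(a)=0$. For each $k\ge1$ choose a cover of $a$ of weight less than $2^{-k}$, and list the terms of all these covers in a single sequence $(b_j)$. Then $\sum_j\mu(b_j)<\infty$. Every tail of $(b_j)$ covers $a$, because it contains one of the chosen covers in full.

Choose $j_1<j_2<\cdots$ with $\sum_{j\ge j_n}\mu(b_j)<\varepsilon_n$, and form the finite unions
$$
c_n=\bigcup_{j_n\le j<j_{n+1}}b_j .
$$
Since $\mu(c_n)<\varepsilon_n$, (2) shows that $c_n\notin C_n^*$. That is, $c_n=c_n'\cup c_n''$ for some $c_n',c_n''\in B\setminus C_n$. By (ii), $c_n'\to\mathbf 0$ and $c_n''\to\mathbf 0$, so $c_n\to\mathbf 0$. Therefore
$$
a\subseteq\bigwedge_N\bigvee_{j\ge j_N}b_j=\bigwedge_N\bigvee_{n\ge N}c_n=\mathbf 0 .
$$

In particular $m(\mathbf 1)>0$, and $m/m(\mathbf 1)$ is the required measure. ∎

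## 4. All five of Jech's characterizations

Jech's other statements involve two more conditions on $(C_n)$.

- **(iii)** If $a_k\to\mathbf 0$, then for each $n$ we have $a_k\notin C_n$ for all large $k$.
- **(g)** If $a\cup b\in C_n$, then $a\in C_{n+1}$ or $b\in C_{n+1}$. In our notation, $C_n\subseteq C_{n+1}^*$. Such a sequence is called *graded*.

They also involve three properties of a Boolean σ-algebra $B$.

- $B$ is *uniformly weakly distributive* if one can assign a finite set $F_n(W)\subseteq W$ to each $n$ and each partition $W$, so that $\mathbf 1\setminus\bigcup F_n(W_n)\to\mathbf 0$ for every sequence of countable partitions $W_n$.
- $B$ is *concentrated* if for all finite antichains $A_n$ with $|A_n|\ge2^n$ there are $a_n\in A_n$ with $a_n\to\mathbf 0$.
- $B$ is *uniformly concentrated* if one can always take $a_n=F(A_n)$, for a single choice function $F$ on the nonempty finite antichains.

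**Corollary 4.** *For a Boolean σ-algebra $B$, each of the following is equivalent to being a measure algebra.*

- (a) *$B$ is weakly distributive, and $B^+=\bigcup_nC_n$ with (i) and (ii).*
- (b) *$B^+=\bigcup_nC_n$ with (i), (ii) and (iii).*
- (c) *$B$ is weakly distributive, and $B^+=\bigcup_nC_n$ with (i) and (g).*
- (d) *$B$ is uniformly weakly distributive and concentrated.*
- (e) *$B$ is uniformly concentrated.*

Parts (a)–(d) are Theorems 1.2, 1.3, 1.4 and 1.7 of [5]. Part (b) is the form highlighted in the published abstract. Part (e) is Theorem 1.8 of [5], which is also the main theorem of [6], again with weak distributivity deleted.

*Proof of necessity.* These checks are standard. Let $m$ be a strictly positive countably additive probability. The increasing sets $C_n=\{a:m(a)\ge2^{-n}\}$ have union $B^+$ and satisfy (i), (ii) and (g). They satisfy (iii) because $a_k\to\mathbf 0$ implies $m(a_k)\to0$.

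Every partition $W$ is countable, so we can choose a finite $F_n(W)\subseteq W$ whose union has measure at least $1-2^{-n}$. Let $F(A)$ be a member of $A$ of least measure, so that $m(F(A))\le1/|A|$. By the first paragraph of Section 3, these choices witness (d) and (e).

For weak distributivity, let partitions $W_n$ and $a\in B^+$ be given. Choose finite sets $E_n\subseteq W_n$ with $\sum_nm(\mathbf 1\setminus\bigcup E_n)<m(a)$. Then $a\cap\bigwedge_n\bigcup E_n$ is nonzero and meets only finitely many members of each $W_n$. So nonzero elements with this last property lie below every $a\in B^+$, and an antichain maximal among such elements is the required partition.

*Proof of sufficiency.* Parts (a) and (b) are immediate from Theorem 1. For (d) and (e) we use the same sets $C_n$ as Jech.

(c) Construct $\mu$ and $m$ as in Section 3. The construction, inequality (2) and the countable additivity of $m$ use only (i). By (g) and (2), $\mu$ is strictly positive. It remains to show that $m$ is too.

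Suppose that $a\ne\mathbf 0$ and $m(a)=0$. For each $k$ take a cover of $a$ of weight less than $1/k$. We may assume that its terms are pairwise disjoint and contained in $a$. After adding $\mathbf 1\setminus a$ and discarding zeros, we obtain a partition $W_k$. By weak distributivity, some nonzero $b\subseteq a$ meets only finitely many members of each $W_k$. So $b$ is contained in a finite union of terms of the $k$th cover, and $\mu(b)<1/k$ for every $k$. This contradicts the strict positivity of $\mu$.

(d) Let $C_n$ be the set of all $a$ that meet $\bigcup F_n(W)$ for every countable partition $W$. If $a_n\notin C_n$ for all $n$, then $a_n\subseteq\mathbf 1\setminus\bigcup F_n(W_n)$ for some countable partitions $W_n$. This gives (ii).

If (i) fails for some $n$, then $C_n$ contains antichains of size $2^k$ for all $k$. Since $B$ is concentrated, there are $a_k\in C_n$ with $a_k\to\mathbf 0$. Put $b_0=\mathbf 1$ and $b_k=\bigvee_{j\ge k}a_j$ for $k\ge1$. The nonzero differences $b_k\setminus b_{k+1}$ form a countable partition $W$. As $F_n(W)$ is finite, its union is disjoint from $b_k$, and hence from $a_k$, for large $k$. This contradicts $a_k\in C_n$. So (i) holds, and Theorem 1 applies.

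(e) Finite algebras are measure algebras, so assume that $B$ is infinite. It then has antichains of every finite size. Let
$$C_n=B^+\setminus\{F(A):A\text{ is a finite antichain with }|A|\ge2^n\}.$$
An antichain $A$ of size $2^n$ cannot lie in $C_n$, since $F(A)\in A\setminus C_n$. This gives (i). If $a_n\notin C_n$, then $a_n\subseteq F(A_n)$ for some finite antichain $A_n$ with $|A_n|\ge2^n$; when $a_n=\mathbf 0$, any such antichain will do. This gives (ii), and Theorem 1 applies. ∎

## 5. Two remarks

**The Kalton–Roberts theorem is a by-product.** Let $\nu$ be a strictly positive, uniformly exhaustive submeasure on a Boolean algebra. Uniform exhaustivity says that the sets $C_n=\{a:\nu(a)\ge2^{-n}\}$ satisfy (i). Subadditivity gives (g), and strict positivity gives $\bigcup_nC_n=B^+$. So the finitely additive probability $\mu$ in (2), whose construction needs no countable suprema, is strictly positive. This is the form of the Kalton–Roberts theorem quoted in [5].

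**The constant is optimal up to a factor of 2.** For a graded sequence satisfying (i), Lemma 2 bounds the intersection number of $C_n$ below by $1/(2K_{n+1})$, compared with $1/(30K_{n+2}^2)$ in [6, 7]. The constant $1/(2K)$ in Lemmas 2 and 3 cannot be raised above $1/K$. To see this, let $X$ have $K$ points, let $C$ consist of all its nonempty subsets, and let $A$ be a uniformly random singleton.
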